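\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\st}{\; | \;}
\newcommand{\eps}{\epsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ig}{\mathcal{I}_g}
\newcommand{\Lct}{\Lambda_{ct}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\spcG}{\mathrm{Spc}(G\mbox{-{\bf spectra}})}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}

\begin{document}
\title{Euler classes and the Balmer spectrum of rational $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
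For a compact Lie group $G$, Greenlees identified the Balmer spectrum of
finite rational $G$-spectra with the set of conjugacy classes of closed
subgroups, ordered by cotoral inclusion and topologized by means of the
$f$-topology. We give a short proof of the whole theorem. It has two
ingredients: (i) a finite spectrum becomes a wedge of spheres when one
Euler class is inverted, and (ii) subgroups can be separated by the
mapping cone of a sum of squares of Euler characteristics. No use is made
of algebraic models, of localizing subcategories, or of the calculation of
the Burnside ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Rational $G$-equivariant cohomology theories, for a compact Lie group $G$,
are represented by rational $G$-spectra, and these form a tensor
triangulated category. Its Balmer spectrum was determined by Greenlees
\cite{Gre}. The answer involves only the subgroups of $G$, and our aim is
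to give a proof as elementary as the answer.

The proof in \cite{Gre} first classifies the localizing tensor ideals,
using the algebraic model of free spectra \cite{GS}. It passes to finite
spectra by Thomason's Localization Theorem, and then develops a theory of
basic cells from tom Dieck's calculation of the rational Burnside ring. A
second proof is contained in the work of Barthel, Greenlees and Hausmann on
integral spectra \cite[Remark 1.5]{BGH}, and this is the closest to ours.
There the primes are found by first showing that supports detect thick
ideals, using finite localizations as in \cite{HPS} together with
Thomason's theorem. Local constancy of supports is proved separately, with
finite $G$-CW-models, and the containments need a further analysis.
Balchin, Barthel and Greenlees \cite{BBG} restate the topology in the
language of Priestley spaces. One may also obtain the list of primes from
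the general surjectivity theorem of \cite{BCHS}, which rests on homological
residue fields and does not give the order or the topology.

Here a single cofibre sequence (Lemma \ref{lem:main}) gives the list of
primes, the containments arising from cotoral inclusions, and the local
constancy of supports. A single mapping cone (Proposition \ref{prop:sep})
rules out all other containments. The topology then follows by compactness.
We use nothing from tensor triangular geometry except the definitions.

\subsection{The Balmer spectrum}
Following \cite{Bal}, a {\em prime} is a proper thick tensor ideal $\wp$ of
finite rational $G$-spectra such that $X\sm Y\in \wp$ forces $X\in \wp$ or
$Y\in \wp$. The primes are the points of $\spcG$. The Zariski closed sets
are the intersections of the sets $\supp (X)=\{ \wp \st X\not\in \wp\}$
with $X$ finite.

Geometric $K$-fixed points give an exact monoidal functor $\Phi^K$ to
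non-equivariant rational spectra, that is, to graded rational vector
spaces. Hence
$$\wp_K=\{ X \st \Phi^KX\simeq_1 0\}$$
is a prime, depending only on the conjugacy class $(K)$. The {\em geometric
isotropy} of $X$ is
$$\Ig (X)=\{ (K)\st \Phi^KX\not\simeq_1 0\}.$$
A subgroup $K$ is {\em cotoral} in $H$ if it is normal in $H$ and the
quotient is a torus.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group.

(i) The assignment $(K)\mapsto \wp_K$ is a bijection
$\sub (G)/G\lra \spcG$.

(ii) We have $\wp_K\subseteq \wp_H$ precisely when some conjugate of $K$ is
cotoral in $H$.

(iii) For a subset $Z$ of $\sub (G)/G$ the following are equivalent.
\begin{itemize}
\item[(a)] $Z$ corresponds to a Zariski closed set of primes.
\item[(b)] $Z$ is closed in the $zf$-topology, the Zariski topology
associated to the $f$-topology of \cite{ratmack}.
\item[(c)] $Z$ is closed in the topology given by the Hausdorff metric, and
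closed under passage to cotoral subgroups.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.3]{Gre}, with the addition of Condition (c) from
\cite[Theorem B]{BBG}. The $f$-topology and the $zf$-topology are described
in Section \ref{sec:top}, where Remark \ref{rem:zf} explains how the
definition of the latter in \cite{Gre} must be read. Section
\ref{sec:thick} records the consequences for thick tensor ideals.

\subsection{Sources of the argument}
Several of the ideas are borrowed. The description of geometric fixed
points by inverting Euler classes goes back to tom Dieck, and Proposition
\ref{prop:loc}(i) is the Borel--Hsiang--Quillen Localization Theorem with
essentially its usual proof. Choosing a minimal orbit outside a prime is
Dress's method for Burnside rings \cite{Dress}. Related inductions over
subgroups are used for spectra by Balmer and Sanders \cite{BS}, building on
work of Strickland, and in \cite{BGH}. Lemma \ref{lem:hat} is familiar from
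\cite{tD}. Cones of self-maps of the unit underlie Balmer's comparison map
\cite{SSS}, and our induced cones take the place of the basic cells of
\cite{Gre}. Local constancy of supports, and the use of compactness to
recover the topology from the order, are due to \cite{BGH}. What we
contribute is the derivation of Sections \ref{sec:primes} and
\ref{sec:loc} from one lemma, the direct construction in Section
\ref{sec:sep}, and the short passage to the $zf$-topology.

\subsection{Notation}
Subgroups are closed, representations are orthogonal and finite
dimensional, and spectra and cohomology are rational. We omit
$\Sigma^\infty$, and $\simeq_1$ denotes non-equivariant equivalence. We
write $K^g=g^{-1}Kg$ and $W_H(K)=N_H(K)/K$. For a set $A$ of conjugacy
classes, $\Lct (A)$ consists of the classes $(K)$ with $K$ cotoral in some
$H$ such that $(H)\in A$.

Fix a bi-invariant metric $d$ on $G$, and write $d$ also for the Hausdorff
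metric on the set $\sub (G)$ of subgroups. The quotient topology on
$\sub (G)/G$ is called the {\em $h$-topology}.

\subsection{Transformation groups}
We quote the following foundational facts. The first two may be found in
\cite[Chapters II and III]{LMS} and \cite[Chapter V]{MM}.

\begin{enumerate}
\item[(F1)] The finite $G$-spectra form the thick subcategory generated by
the orbits $G/L_+$. They are dualizable, and are preserved by smash
products, by the dual $D$ and by restriction. Induction is left adjoint to
restriction, takes $H/L_+$ to $G/L_+$, and satisfies
$G_+\sm_HX\simeq G/H_+\sm X$ for any $G$-spectrum $X$.

\item[(F2)] The functor $\Phi^K$ is exact and symmetric monoidal, it is
compatible with restriction and conjugation, and $\Phi^KA\simeq A^K$
naturally for based $G$-CW-complexes $A$. If $K$ is normal in $H$, it lifts
to a functor from $H$-spectra to $H/K$-spectra with the same properties.
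For an $H$-spectrum $X$, applying $\Phi^H$ gives an isomorphism
$$\varinjlim_{V^H=0}\pi_*^H(S^V\sm X)\stackrel{\cong}\lra \pi_*(\Phi^HX),$$
where the colimit is over inclusions of representations of $H$.

\item[(F3)] A closed smooth $H$-manifold admits the structure of a finite
$H$-CW-complex \cite{Illman}.

\item[(F4)] The space $\sub (G)$ is compact \cite[Section 5.6]{tD}. By the
Montgomery--Zippin Theorem (\cite{MZ}, \cite[II.5.6]{Bredon}), any subgroup
close enough to $H$ is conjugated into $H$ by an element close to the
identity. Thus, for each $\eps >0$, the set
$$B(H,\eps)=\{ (K)\st K\subseteq H,\ d(K,H)<\eps\}$$
is an $h$-neighbourhood of $(H)$.
\end{enumerate}

\section{Inverting an Euler class}
For a representation $V$ with unit sphere $S(V)$, the Euler class $a_V$ is
the second map in the cofibre sequence
$$S(V)_+\lra S^0\stackrel{a_V}\lra S^V.$$
Forming $\Phi^H$ inverts every $a_V$ with $V^H=0$, and the result is a wedge
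of spheres. We show that for a finite spectrum this already happens at a
finite stage.

\begin{lemma}\label{lem:main}
For any finite $H$-spectrum $X$ there are representations $U$ and $V$ with
$U^H=V^H=0$, and a cofibre sequence of finite $H$-spectra
$$P\lra S^U\sm X\lra C,$$
such that

(i) $P$ is a finite wedge of spheres $S^n$ with trivial action, and
$P\simeq_1\Phi^HX$;

(ii) the map $a_V\sm C: C\lra S^V\sm C$ is null, so that $C$ is a retract
of $S(V)_+\sm C$.
\end{lemma}

\begin{proof}
The vector space $\pi_*(\Phi^HX)$ is finite dimensional, so by (F2) a basis
lifts to $\pi_*^H(S^U\sm X)$ for some $U$ with $U^H=0$. The lifts define a
map $P\lra S^U\sm X$ which $\Phi^H$ takes to an equivalence. Its cofibre
$C$ is finite and $\Phi^HC\simeq_1 0$.

It follows that $\Phi^H(DC\sm C)\simeq_1 0$. By (F2) again, the identity in
$[C,C]^H=\pi_0^H(DC\sm C)$ maps to zero in
$[C,S^V\sm C]^H=\pi_0^H(S^V\sm DC\sm C)$ for some $V$ with $V^H=0$. Its
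image there is $a_V\sm C$. By exactness the identity of $C$ lifts to
$S(V)_+\sm C$.
\end{proof}

\section{The classification of primes}\label{sec:primes}
We can read off from a prime the subgroup to which it belongs. A prime does
not contain $S^0=G/G_+$, and descending chains of subgroups are finite, so
there is always a subgroup $H$ as in the following statement.

\begin{prop}\label{prop:primes}
If $\wp$ is a prime and $H$ is minimal subject to $G/H_+\not\in \wp$, then
$\wp=\wp_H$.
\end{prop}

\begin{proof}
Call a finite $H$-spectrum $Y$ {\em negligible} if $G_+\sm_HY\in \wp$. The
negligible spectra form a thick subcategory which does not contain $S^0$.

We claim that $S(V)_+\sm Y$ is negligible whenever $Y$ is finite and
$V^H=0$. By (F3), $S(V)_+$ is finitely built from orbits $H/L_+$ with
$L\neq H$. For such an $L$, the spectrum
$G_+\sm_H(H/L_+\sm Y)\simeq G_+\sm_LY$ lies in the thick subcategory
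generated by the $G/L'_+$ with $L'\subseteq L$. These lie in $\wp$ by
minimality of $H$, proving the claim.

Now let $X$ be a finite $G$-spectrum. Since $\wp$ is prime, $X\in \wp$ if
and only if $G/H_+\sm X\in \wp$, which says that the restriction of $X$ is
negligible. Apply Lemma \ref{lem:main} to this restriction. By the claim,
both $C$ and $S(U)_+\sm X$ are negligible, and therefore
$$X \mbox{ is negligible}\iff S^U\sm X\mbox{ is negligible}\iff
P \mbox{ is negligible}.$$
As no sphere $S^n$ is negligible, the last condition holds just when $P$ is
the empty wedge, that is, when $\Phi^HX\simeq_1 0$.
\end{proof}

\section{The Localization Theorem}\label{sec:loc}
Next we apply $\Phi^K$ to the cofibre sequence of Lemma \ref{lem:main}, for
a subgroup $K$ of $H$. This takes $a_V$ to $a_{V^K}$. If $K$ is cotoral in
$H$ then $a_{V^K}$ is non-zero in Borel cohomology, and if $K$ is close to
$H$ it is the identity.

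\begin{prop}\label{prop:loc}
Let $X$ be a finite $G$-spectrum and $H$ a subgroup.

(i) If $K$ is cotoral in $H$ and $\Phi^KX\simeq_1 0$, then
$\Phi^HX\simeq_1 0$.

(ii) For some $\eps >0$, the set $B(H,\eps)$ is either contained in
$\Ig (X)$ or disjoint from it.
\end{prop}

\begin{proof}
Restrict $X$ to $H$ and take $P$, $U$, $V$ and $C$ from Lemma
\ref{lem:main}. For each $K\subseteq H$ we obtain a cofibre sequence
$$P\lra S^{U^K}\sm \Phi^KX\lra \Phi^KC,$$
and $a_{V^K}\sm \Phi^KC$ is null.

(i) Both statements hold equivariantly for the torus $T=H/K$. The middle
term is non-equivariantly contractible, so its Borel cohomology vanishes.
Hence $H_T^*(\Phi^KC)\cong H_T^*(\Sigma P)$, which is free over the
polynomial ring $H^*(BT)$, with one generator for each sphere in $P$.

Since $(V^K)^T=0$, the representation $V^K$ is a sum of non-trivial complex
characters. Its cohomological Euler class $e\in H^*(BT)$ is a product of
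non-zero linear forms, so $e\neq 0$. Now $e$ is the pullback of the Thom
class along $a_{V^K}$, so multiplication by $e$ on $H_T^*(\Phi^KC)$ factors
through the map induced by $a_{V^K}\sm \Phi^KC$. The free module is
therefore annihilated by $e$, and $P\simeq 0$.

(ii) Choose $\eps$ so that each $g\in H$ with $d(g,1)<\eps$ moves every
unit vector of $V$ a distance less than $1$. Suppose $K\subseteq H$ and
$d(K,H)<\eps$, so that each $h\in H$ is of the form $gk$ with $k\in K$ and
$d(g,1)<\eps$. A $K$-fixed unit vector $v$ would satisfy $|hv-v|<1$ for all
$h\in H$, and its average over $H$ would be a non-zero element of $V^H$.
Hence $V^K=0$. The identity of $\Phi^KC$ is then null, so $\Phi^KX$ is a
desuspension of $P\simeq_1\Phi^HX$.
\end{proof}

Combining this with (F4) we obtain the following.

\begin{cor}\label{cor:clopen}
If $X$ is finite then $\Ig (X)$ is open and closed in the $h$-topology, and
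$\Lct (\Ig (X))=\Ig (X)$. \qed
\end{cor}

\section{Euler characteristics and containment of primes}\label{sec:sep}
It remains to construct enough finite spectra. We first separate a subgroup
of $H$ from $H$ itself by a self-map of the sphere, and then deal with all
the $G$-conjugates of that subgroup at once.

\subsection{Self-maps of the sphere}
Recall that $W_H(K)=(H/K)^K$, so that its Lie algebra is $(\fh/\fk)^K$,
where $\fh$ and $\fk$ are the Lie algebras of $H$ and $K$. In particular,
$W_H(K)$ is finite if and only if $(\fh/\fk)^K=0$.

\begin{lemma}\label{lem:hat}
Every subgroup $K$ of $H$ is cotoral in a subgroup $L$ of $H$ with $W_H(L)$
finite.
\end{lemma}

\begin{proof}
Let $L\subseteq N_H(K)$ be the inverse image of a maximal torus $T$ of
$W=W_H(K)$. Since taking $K$-invariants is exact, $(\fh/\fl)^K=\fw/\ft$.
Thus $(\fh/\fl)^L=(\fw/\ft)^T$, which is zero because $T$ is maximal.
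\end{proof}

For $K\subseteq H$ we have a ring homomorphism
$\deg_K:[S^0,S^0]^H\lra \Q$ taking $x$ to the degree of $\Phi^Kx$.

\begin{lemma}\label{lem:euler}
If $K\subseteq H$ is not cotoral in $H$, there is an element
$x\in [S^0,S^0]^H$ with $\deg_H(x)=0$ and $\deg_K(x)\neq 0$.
\end{lemma}

\begin{proof}
Take $L$ as in Lemma \ref{lem:hat}; by hypothesis $L\neq H$. Let $x$ be the
trace of the identity of the dualizable $H$-spectrum $H/L_+$. Symmetric
monoidal functors preserve traces, and non-equivariantly the trace of the
identity is the Euler characteristic. Hence
$\deg_H(x)=\chi ((H/L)^H)=0$ and $\deg_K(x)=\chi ((H/L)^K)$.

The torus $L/K$ acts on the closed manifold $(H/L)^K$. Its non-trivial
orbits have Euler characteristic zero, so by (F3) we may pass to fixed
points:
$$\deg_K(x)=\chi ((H/L)^L)=|W_H(L)|\neq 0. \qedhere$$
\end{proof}

\subsection{Separating two subgroups}

\begin{prop}\label{prop:sep}
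If no conjugate of $K$ is cotoral in $H$, there is a finite $G$-spectrum
$\sigma$ with $\Phi^K\sigma\simeq_1 0$ and $\Phi^H\sigma\not\simeq_1 0$.
\end{prop}

\begin{proof}
The closed manifold $(G/H)^K$ has finitely many components (possibly none).
Choose points $g_1H,\ldots ,g_rH$, one in each. The subgroup $K_i=K^{g_i}$
lies in $H$ and is not cotoral in it, so Lemma \ref{lem:euler} supplies
$x_i$ with $\deg_H(x_i)=0$ and $\deg_{K_i}(x_i)\neq 0$. The element
$x=x_1^2+\cdots +x_r^2$ then satisfies
$$\deg_H(x)=0 \quad \mbox{and}\quad \deg_{K_i}(x)>0 \mbox{ for all } i.$$
Let $y:G/H_+\lra S^0$ be the stable $G$-map adjoint to $x$, and let
$\sigma$ be the mapping cone of
$$\mu : G/H_+\stackrel{\Delta}\lra G/H_+\sm G/H_+
\stackrel{1\sm y}\lra G/H_+ .$$

For any subgroup $J$ of $G$, the map $\Phi^Jy$ is a class in
$H^0((G/H)^J;\Q)$, which is to say a locally constant function on
$(G/H)^J$. If $J\subseteq H$, its value at the identity coset is
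$\deg_J(x)$ by adjointness. Conjugating by $g$, we see that in general its
value at $gH$ is $\deg_{J^g}(x)$. On homology $\Phi^J\mu$ is the cap
product with this class, so it multiplies the homology of each component of
$(G/H)^J$ by the value of the function there. Consequently
$\Phi^J\sigma\simeq_1 0$ if and only if the function has no zeros.

For $J=K$ the values are the positive numbers $\deg_{K_i}(x)$. For $J=H$
the function vanishes at the identity coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Part (ii) is Proposition \ref{prop:loc}(i) together with Proposition
\ref{prop:sep}. The map in Part (i) is surjective by Proposition
\ref{prop:primes}. If $\wp_K=\wp_H$ then by Part (ii) each of $K$ and $H$
is subconjugate to the other. They then have the same dimension and the
same number of components, and so they are conjugate.
\end{proof}

\section{Zariski topologies}\label{sec:top}
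From now on we identify primes with conjugacy classes, so that
$\supp (X)=\Ig (X)$ for finite $X$.

\subsection{The $f$-topology}
Let $\Phi H\subseteq \sub (H)/H$ be the space of classes of subgroups with
finite Weyl group in $H$, with the $h$-topology. Write $\Phi_\eps H$ for
the subset on which $d(K,H)<\eps$, and $O(H,\eps)$ for the image of
$\Phi_\eps H$ in $\sub (G)/G$. In the {\em $f$-topology} of \cite{ratmack},
the sets $O(H,\eps)$ form a base of neighbourhoods of $(H)$. It is at least
as fine as the $h$-topology.

We say that a subset of $\sub (G)/G$ is {\em basic} if, for some $H$, it is
the image of an open and closed neighbourhood of $H$ in $\Phi H$. The
{\em $zf$-topology} is generated by the closed sets $\Lct (A)$ with $A$
basic. We will see that the same topology results if $A$ runs through all
$f$-compact sets.

The next lemma is known (see \cite{tD, ratmack}), but the proof is short.

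\begin{lemma}\label{lem:basic}
Each $O(H,\eps)$ is basic. Each basic set is $f$-compact, and hence
$h$-compact.
\end{lemma}

\begin{proof}
Suppose $K\subseteq L\subseteq H$. Then $d(L,H)\leq d(K,H)$. If $W_H(K)$ is
finite then $(\fh/\fk)^K=0$, so $(\fl/\fk)^K=0$ and $(\fh/\fl)^K=0$, and
both $W_L(K)$ and $W_H(L)$ are finite.

By (F4) for the group $H$, every class in $\sub (H)/H$ near $(L)$ has a
representative $K\subseteq L$ near $L$. The previous paragraph therefore
shows that $\Phi H$ and $\Phi_\eps H$ are closed in the compact space
$\sub (H)/H$. It also shows that, for any $\delta >0$, the points of
$\Phi H$ sufficiently near $(L)$ map into $O(L,\delta)$. Thus $\Phi H$ is
compact and maps continuously to $\sub (G)/G$ with the $f$-topology.
Finally, $\Phi_\eps H$ is open in $\Phi H$ by its definition.
\end{proof}

\subsection{The homeomorphism}
The comparison consists of two applications of compactness.

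\begin{lemma}\label{lem:closed}
If $A$ is $h$-compact and $(K)\not\in \Lct (A)$, there is a finite $X$ with
$\Lct (A)\subseteq \Ig (X)$ and $(K)\not\in \Ig (X)$. In particular
$\Lct (A)$ is Zariski closed.
\end{lemma}

\begin{proof}
For each $(H)\in A$, Proposition \ref{prop:sep} gives a finite spectrum
$\sigma_H$ whose geometric isotropy contains $(H)$ but not $(K)$. By
Corollary \ref{cor:clopen} the sets $\Ig (\sigma_H)$ are $h$-open, so
finitely many of them cover $A$. Let $X$ be the wedge of the corresponding
spectra. Then $\Ig (X)$ omits $(K)$ and contains $A$, and by Corollary
\ref{cor:clopen} it contains $\Lct (A)$.
\end{proof}

\begin{lemma}\label{lem:union}
If $X$ is finite then $\Ig (X)$ is a finite union of sets
$\Lct (O(H,\eps))$.
\end{lemma}

\begin{proof}
For $(H)\in \Ig (X)$, choose $\eps$ as in Proposition \ref{prop:loc}(ii),
so that $O(H,\eps)\subseteq B(H,\eps)\subseteq \Ig (X)$. We then have
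$$B(H,\eps)\subseteq \Lct (O(H,\eps))\subseteq \Ig (X).$$
The first inclusion holds by Lemma \ref{lem:hat}, since enlarging a
subgroup of $H$ does not increase its distance from $H$. The second holds
by Corollary \ref{cor:clopen}. The sets $B(H,\eps)$ are
$h$-neighbourhoods and $\Ig (X)$ is $h$-compact, so finitely many of them
cover it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
A Zariski closed set is an intersection of sets $\Ig (X)$, so (a) implies
(c) by Corollary \ref{cor:clopen}. If $Z$ satisfies (c) then $Z$ is
$h$-compact and $Z=\Lct (Z)$, so (a) holds by Lemma \ref{lem:closed}.

Now let $\mathcal{A}$ be any collection of $h$-compact sets which includes
all the $O(H,\eps)$. The sets $\Lct (A)$ with $A\in \mathcal{A}$ are
Zariski closed by Lemma \ref{lem:closed}, and they generate the Zariski
topology by Lemma \ref{lem:union}. By Lemma \ref{lem:basic} we may take
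$\mathcal{A}$ to consist of the basic sets, or of all $f$-compact sets.
Thus (a) and (b) are equivalent.
\end{proof}

\begin{remark}\label{rem:zf}
The sets $\Lct (A)$ with $A$ basic are the generators of the $zf$-topology
used in the proof of the homeomorphism in \cite{Gre}. The definition
preceding that proof, in the 2017 preprint, allows all $f$-closed sets $A$.
For the theorem to hold, `closed' must be read there as `compact'. Indeed,
if $G$ is the circle then the $f$-topology is discrete, so the set $A$ of
all finite subgroups is $f$-closed and equal to $\Lct (A)$. However it is
not $h$-closed, and so it is not Zariski closed.
\end{remark}

\section{Geometric isotropy of finite spectra}\label{sec:thick}
The earlier proofs begin by showing that geometric isotropy determines
thick tensor ideals. For us this comes at the end. We state the
classification in terms of the $h$-topology, as in \cite{BGH}.

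\begin{cor}
(i) A subset $Z$ of $\sub (G)/G$ is the geometric isotropy of a finite
$G$-spectrum if and only if it is $h$-open, $h$-closed and closed under
passage to cotoral subgroups.

(ii) For finite $X$ and $Y$ with $\Ig (Y)\subseteq \Ig (X)$, the thick
tensor ideal generated by $X$ contains $Y$.
\end{cor}

\begin{proof}
(i) The conditions are necessary by Corollary \ref{cor:clopen}. If they
hold, Lemma \ref{lem:closed} gives for each $(K)\not\in Z$ a finite $X_K$
whose geometric isotropy contains $Z$ and omits $(K)$. The complements of
the $\Ig (X_K)$ are $h$-open and cover the compact complement of $Z$. The
smash product of the $X_K$ in a finite subcover has geometric isotropy $Z$.

(ii) Suppose $Y$ is not in the ideal. Since $Y$ is a retract of
$Y\sm DY\sm Y$, no smash power of $Y$ is in it either. A thick tensor ideal
disjoint from a multiplicative family of objects lies in a prime disjoint
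from that family \cite[Lemma 2.2]{Bal}. Hence some $\wp_H$ contains $X$ but
not $Y$, contrary to hypothesis.
\end{proof}

\end{document}
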